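\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{R}[Th]{Remark}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\adj}{\operatorname{adj}}

\title{COMPLETION OF MATRICES OVER ALGEBRAS\\
WITH A DENSE IMAGE OF $H^{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brudnyi's matrix-valued corona theorem for
commutative Banach algebras containing a dense homomorphic image of
$H^{\infty}$. It uses the adjugate of a matrix and the Beurling--Lax
argument in $H^{2}$, which is given in full. It needs no information about
the maximal ideal space of $H^{\infty}$, not even Carleson's corona theorem.
\end{abstract}

\section{Introduction.}

We write $H^{\infty}$ for the Banach algebra of bounded holomorphic functions
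in the open unit disk $\Di\subset\Co$, and $M(A)$ for the maximal ideal space
of a commutative Banach algebra $A$. By Carleson's corona theorem [C], a row
$(f_{1},\dots,f_{n})$ over $H^{\infty}$ has a right inverse whenever
$\sum|f_{j}|$ is bounded away from zero in $\Di$. One may then ask whether a
right invertible row, or a right invertible rectangular matrix, is part of an
invertible square matrix. Brudnyi [B, Th.~1.1] showed that this is so over
every algebra in which $H^{\infty}$ has a dense image.

Let $A$ be a commutative complex Banach algebra with unit $1\neq0$, and let
$\nu:H^{\infty}\longrightarrow A$ be a homomorphism with dense image. Let $a$
be a $(k\times n)$-matrix over $A$, where $k\leq n$.

\begin{Th}\label{main}
If no maximal ideal of $A$ contains all minors of $a$ of order $k$, then $a$
forms the first $k$ rows of an invertible $(n\times n)$-matrix $\widetilde a$
over $A$. For $k<n$ one can take $\det\widetilde a=1$.
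\end{Th}

The proof in [B] has three parts. Su\'arez's theorem $\dim M(H^{\infty})=2$
([S1]) gives $\dim M(A)\leq2$. Euler and Chern classes then produce a
continuous completion of $a$ over $M(A)$. Finally, Lin's Oka principle
([L, Th.~3]; see also [MR1, Th.~8.1]) turns this into a completion over $A$.
The later criteria of Brudnyi and Sasane [BS] shorten the deduction, but they
still require the topology of $M(A)$ as input. One can also argue through
stable ranks. The topological stable rank of $H^{\infty}$ is $2$ by another
theorem of Su\'arez [S2]. By density the Bass stable rank of $A$ is then at
most $2$, and this implies the completion property (see [MR2]). Each of these
routes depends on a deep theorem about $H^{\infty}$.

Our proof uses none of these results. We approximate $a$ by $\nu(f)$, where
$f$ is a matrix over $H^{\infty}$. The obstacle is that $f$ need not be right
invertible over $H^{\infty}$, and so may have no completion there. However,
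the kernel of $f$ is a free module whether or not $f$ is right invertible.
This lets us add rows to $f$ so that the determinant divides a function which
$\nu$ makes invertible, and that is all we need.

The ingredients are classical. Freeness of the kernel is a case of the
Beurling--Lax theorem [La], and the proof in Section~2 is the wandering
subspace argument of Halmos [H]. The closest earlier work is Tolokonnikov's
lemma ([Ni, p.~293], [T]), which obtains the case $A=H^{\infty}$, $\nu=id$
from the Beurling--Lax theorem. The algebraic consequences of that theorem for
arbitrary matrices over $H^{\infty}$ were developed by Quadrat [Q]. Swan [Sw]
used the device of inverting those elements of a dense subring which become
units in the ambient ring, and the perturbation in Step~2 of Section~3 is
standard. What we add is the observation that these ideas together prove
Theorem~\ref{main} for every $A$. We know of no earlier proof along these
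lines.

\medskip\noindent
{\bf Examples.} (1) For $A=H^{\infty}$, Carleson's theorem says that the
hypothesis of Theorem~\ref{main} holds exactly when the sum of the moduli of
the minors is bounded away from zero in $\Di$. His theorem is needed only for
this restatement.\\
(2) One can take $A=H^{\infty}/J$ for a proper closed ideal $J$, or the
uniform closure of $H^{\infty}|_{K}$ for a nonempty compact set
$K\subset M(H^{\infty})$.

\medskip
The paper [B] also describes the set of non-trivial Gleason parts of
$M(H^{\infty})$. That is a separate result, and we do not treat it here.

\section{Kernels of Matrices over $H^{\infty}$.}

We identify functions in $H^{\infty}$ and $H^{2}$ with their boundary values
on the unit circle $\To$. Recall that $H^{\infty}=H^{2}\cap L^{\infty}$, and
that a nonzero function in $H^{\infty}$ is nonzero almost everywhere on $\To$.
The space $H^{2}(\Co^{n})$ of columns has the inner product
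$\langle v,w\rangle=\int_{\To}w^{*}v$, where the integral is taken with
respect to normalized arc length.

\begin{Lm}[Beurling--Lax]\label{kernel}
Let $f$ be a $(k\times n)$-matrix over $H^{\infty}$, $k<n$, which has rank $k$
almost everywhere on $\To$. Then there is an $(n\times(n-k))$-matrix $\Theta$
over $H^{\infty}$ such that every column $x\in(H^{\infty})^{n}$ with $fx=0$
can be written as $x=\Theta y$ with $y\in(H^{\infty})^{n-k}$.
\end{Lm}

\noindent{\bf Proof.}
The subspace $N=\{x\in H^{2}(\Co^{n}):fx=0\}$ is closed, and multiplication by
$z$ maps it isometrically into itself. Put $W=N\ominus zN$.

If $v,w\in W$ and $j\geq1$, then $z^{j}v\perp w$ and $v\perp z^{j}w$. So all
Fourier coefficients of the integrable function $w^{*}v$ vanish, except
possibly the zeroth. That is,
\begin{equation}\label{pointwise}
w(\zeta)^{*}v(\zeta)=\langle v,w\rangle
\qquad\mbox{for almost every }\zeta\in\To.
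\end{equation}
Thus the values of a finite orthonormal system in $W$ are orthonormal at
almost every $\zeta$. These values lie in $\ker f(\zeta)$, which has dimension
$n-k$. Hence $m:=\dim W\leq n-k$. Choose an orthonormal basis
$\theta_{1},\dots,\theta_{m}$ of $W$. By (\ref{pointwise}) we have
$|\theta_{i}|=1$ almost everywhere, so $\theta_{i}\in(H^{\infty})^{n}$.

Iterating $N=W\oplus zN$ gives
$N=W\oplus zW\oplus\dots\oplus z^{j-1}W\oplus z^{j}N$ for every $j\geq1$.
Since $\bigcap_{j}z^{j}N=\{0\}$, the functions $z^{j}\theta_{i}$ with $j\geq0$
and $1\leq i\leq m$ form an orthonormal basis of $N$. Expanding $x\in N$ in
this basis, we get
$$
x=y_{1}\theta_{1}+\dots+y_{m}\theta_{m},\qquad y_{i}\in H^{2}.
$$
By (\ref{pointwise}), $\sum|y_{i}|^{2}=|x|^{2}$ almost everywhere. So if $x$
is bounded, then every $y_{i}$ belongs to $H^{\infty}$. Take for $\Theta$ the
matrix with columns $\theta_{1},\dots,\theta_{m}$, followed by $n-k-m$ zero
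columns.\hfill$\Box$

\section{Proof of Theorem \ref{main}.}

We apply $\nu$ to matrices entry by entry. Note that $\nu(1)=1$, since
$\nu(1)$ acts as the identity on a dense subset of $A$. A square matrix over
$A$ is invertible exactly when its determinant is. In particular, the
invertible matrices form an open set, and for $k=n$ we may take
$\widetilde a=a$. Assume from now on that $k<n$.

\medskip\noindent
{\bf Step 1. A right inverse of $a$.}
For a set $S$ of $k$ column indices, let $a_{S}$ be the corresponding square
submatrix of $a$. The hypothesis means that $\sum_{S}\beta_{S}\det a_{S}=1$
for some $\beta_{S}\in A$. Let $b_{S}$ be the $(n\times k)$-matrix which has
the adjugate $\adj a_{S}$ in the rows indexed by $S$ and zeros elsewhere. Then
$ab_{S}=(\det a_{S})I_{k}$, so $b=\sum_{S}\beta_{S}b_{S}$ satisfies
$ab=I_{k}$.

\medskip\noindent
{\bf Step 2. Approximation.}
By density, there are matrices $f$ and $g$ over $H^{\infty}$ with $\nu(f)$ so
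close to $a$, and $\nu(g)$ so close to $b$, that
$$
u:=I_{n}+b\,(\nu(f)-a)\qquad\mbox{and}\qquad\nu(f)\nu(g)
$$
are both invertible over $A$. Since $ab=I_{k}$, we have
\begin{equation}\label{approx}
au=\nu(f),\qquad\mbox{with $u$ and $\nu(fg)$ invertible.}
\end{equation}

\medskip\noindent
{\bf Step 3. Completion.}
Put $d=\det(fg)$ and $h=g\adj(fg)$. Then $fh=dI_{k}$, and $\nu(d)$ is
invertible in $A$. In particular $d\neq0$, so $f$ has rank $k$ almost
everywhere on $\To$. Let $\Theta$ be given by Lemma~\ref{kernel}. Since
$$
f\,(dI_{n}-hf)=df-df=0,
$$
the lemma applies to each column of $dI_{n}-hf$. It gives an
$((n-k)\times n)$-matrix $c$ over $H^{\infty}$ with $dI_{n}-hf=\Theta c$. In
block form,
\begin{equation}\label{factor}
\begin{pmatrix}h&\Theta\end{pmatrix}
\begin{pmatrix}f\\ c\end{pmatrix}=dI_{n}.
\end{equation}
Both factors are $(n\times n)$-matrices over $H^{\infty}$. Apply $\nu$ and
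take determinants. The right side becomes the invertible element $\nu(d)^{n}$,
so both factors become invertible over $A$. Therefore
$$
\widetilde a:=\begin{pmatrix}\nu(f)\\ \nu(c)\end{pmatrix}u^{-1}
=\begin{pmatrix}a\\ \nu(c)u^{-1}\end{pmatrix}
$$
is an invertible completion of $a$, where the second equality holds by
(\ref{approx}). Dividing its last row by $\det\widetilde a$ makes the
determinant equal to $1$ and leaves the first $k$ rows unchanged.\hfill$\Box$

\begin{R}\label{fractions}
{\rm The same proof works under a weaker hypothesis. It is enough that
$\nu(1)=1$ and that the quotients $\nu(p)/\nu(s)$, with $p,s\in H^{\infty}$
and $\nu(s)$ invertible, are dense in $A$. Indeed, passing to a common
denominator $s$, we can approximate $a$ and $b$ by $\nu(f)/\nu(s)$ and
$\nu(g)/\nu(s)$. Then (\ref{approx}) holds with
$$
u=\nu(s)I_{n}+b\,(\nu(f)-\nu(s)a),
$$
and Step~3 is unchanged. This covers the Douglas algebras, that is, the closed
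subalgebras of $L^{\infty}(\To)$ generated by $H^{\infty}$ and the conjugates
of a family of inner functions. They are treated by topological methods in
[BS].}
\end{R}

\end{document}
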